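# Exponential Destruction of Long-range Order after a Quench of the Hopping Range in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard-core bosons on a chain with hopping $\propto r^{-\kappa}$ can be Bose condensed in their ground state. We study how the condensate disappears once the hopping is abruptly restricted to nearest neighbors. Bosonization predicts a stretched exponential with exponent $(3-\kappa)/2<1$ and leaves the subsequent evolution open. For the half-filled lattice gas with only hard-core interactions, we prove that the condensate fraction is bounded by $Ce^{-\Gamma t}$ at all times in the thermodynamic limit. The stretched exponential is therefore at most a transient. The bound holds whenever all translation-invariant ground states of the initial Hamiltonian are condensed, and we verify this condition for pure power-law hopping with any $1<\kappa\le2$. No approximation is made to the initial state or to the dynamics.

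---

The loss of long-range order after a sudden change of the Hamiltonian is a basic problem in non-equilibrium many-body physics. In one dimension, exponential decay of the order parameter was obtained by conformal field theory for quenches from gapped to critical states [1], and by exact calculation in the Ising chain [2]. For the XX chain started from a polarized product state, a determinant formula is known, and its numerical evaluation also gives an exponential [3]. Hydrodynamic theories of ballistic fluctuations predict exponential decay of order-parameter correlations in stationary states [4].

Less is known when the initial state is both interacting and gapless. Such states arise for slowly decaying hopping, which allows a Bose-Einstein condensate (BEC) in one dimension [5]. Tezuka, García-García and Cazalilla [6] considered switching this hopping off. Combining bosonization with a self-consistent harmonic approximation, they obtained the decay law $\exp(-\gamma t^{(3-\kappa)/2})$, and found it consistent with short-time simulations. They regarded this regime as prethermal and left the later decay open, as does the review [7]. Existing results on free evolution from non-Gaussian states [8] do not settle the question. They concern observables built from a fixed number of free particles, whereas the order parameter carries a Jordan-Wigner string.

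In this article we prove that the decay in the lattice model is at least exponential. The argument does not require the initial wave function. We show that the time-evolved order parameter reverses the sign of a band of fermion modes over a region of size $\propto t$. This turns every condensed ground state into a state of higher energy density, and such a fluctuation is exponentially unlikely.

Section I defines the quench and states the result, which is proved in Sect. II. Section III discusses its relation to bosonization and its limitations, and Sect. IV concludes. The appendices contain commutator estimates and the ground-state properties used in the proof.

## I. Model and quench

We consider $N=L/2$ hard-core bosons on a ring with an even number $L$ of sites. Before the quench,

$$
H_{\rm i}=-\sum_{x<y}J^{(L)}_{y-x}\,(b_x^\dagger b_y+{\rm H.c.}),\qquad
J_r=J\Big[\delta_{r,1}+\frac{f}{r^{\kappa}}(1-\delta_{r,1})\Big],
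\tag{1}
$$

where $J^{(L)}_r=\sum_mJ_{|r+mL|}$, $J>0$, $0<f\le1$ and $1<\kappa<3$. The system starts in the ground state $\Psi$ of $H_{\rm i}$. Half filling minimizes the energy over all particle numbers [9], and we call this energy $E_0$. For $t>0$ the system evolves under

$$
H_{\rm f}=-J\sum_x(b_x^\dagger b_{x+1}+{\rm H.c.}).
\tag{2}
$$

This is the quench of Ref. [6] with nearest-neighbor interaction $V=0$. Although $H_{\rm f}$ maps to free fermions, $H_{\rm i}$ does not. The condensate fraction $q_L(t)$ is the largest eigenvalue of $M_{ij}(t)=\langle\Psi(t)|b_i^\dagger b_j|\Psi(t)\rangle$ divided by $N$.

We also use the Pauli operators $X=b+b^\dagger$, $Y=i(b-b^\dagger)$ and $Z=2b^\dagger b-1$. Let $\mathcal G$ be the set of translation-invariant states $\omega$ of the infinite chain that minimize the expectation of the energy density

$$
\hat e=-\tfrac12\sum_{r\ge1}J_r(X_0X_r+Y_0Y_r).
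$$

The minimum is $e_0=\lim E_0/L$. The set $\mathcal G$ is compact and convex, and its extreme points are ergodic [10]. The condensate density of $\omega$ is

$$
n_0(\omega)=\lim_{\ell\to\infty}\ell^{-2}\sum_{x,y=1}^{\ell}\omega(b_x^\dagger b_y),
$$

which equals $|\omega(b_0)|^2$ if $\omega$ is ergodic. We say that $H_{\rm i}$ is in the *condensed phase* if

$$
n_0(\omega)>0\quad\text{for every }\omega\in\mathcal G .
\tag{3}
$$

We do not assume that the ground state is unique up to its phase. Appendix D proves (3) for $f=1$ and all $1<\kappa\le2$, and for any $0<f\le1$ when $\kappa$ is close enough to 1. Under (3) the initial condensate is macroscopic, $\liminf_Lq_L(0)>0$ (Appendix B).

Our main result is the following. *In the condensed phase there are constants $C,\Gamma>0$, independent of $L$ and $t\ge0$, such that*

$$
|M_{ij}(t)|\le Ce^{-\Gamma t}\qquad\text{whenever }{\rm dist}(i,j)\ge10Jt .
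\tag{4}
$$

Since the largest eigenvalue of $M$ is at most its largest absolute row sum, Eq. (4) gives

$$
\boxed{\;q_L(t)\le C\,e^{-\Gamma t}+C\,\frac{1+Jt}{L}\;}
\tag{5}
$$

Here and below, $C$ denotes a constant that may change from line to line.

## II. Analytical results

### A. A sign flip in momentum space

Let $c_x$ be the Jordan-Wigner fermions and $c^\dagger(g)=\sum_xg(x)c_x^\dagger$. Bosons and fermions have the same algebra $\mathfrak A$ of number-conserving quasi-local observables. For $0<\delta<\pi/2$, let $P$ project onto the single-particle momenta $|k-\pi/2|<\delta$. We define an automorphism $\alpha$ by

$$
\alpha\big(c^\dagger(g)\big)=c^\dagger(ug),\qquad u=1-2P .
\tag{6}
$$

It reverses the sign of the fermions whose velocity $2J\sin k$ exceeds $2J\cos\delta$. It commutes with translations, and $\alpha^2=1$.

The proof rests on the following *separation property*:

$$
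\text{for some }\delta,\text{ no pair }\omega,\omega'\in\mathcal G\text{ satisfies }\omega\circ\alpha=\omega'\text{ on }\mathfrak A .
\tag{7}
$$

We first show that (7) implies (4), and then that (3) implies (7).

### B. From separation to exponential decay

By (7), the restrictions to $\mathfrak A$ of $\mathcal G$ and $\mathcal G\circ\alpha$ are disjoint compact convex sets. The Hahn-Banach theorem therefore provides a local Hermitian $W\in\mathfrak A$ with

$$
\omega(W)\ge1,\qquad\omega(\alpha(W))\le-1\qquad\text{for all }\omega\in\mathcal G .
\tag{8}
$$

We fix a local Hermitian $W'\in\mathfrak A$ with $\|W'-\alpha(W)\|\le1/8$. Translates are denoted by $W_x$ and $W'_x$.

It suffices to prove (4) for large $t$. Label the sites so that $i=0$ and $10Jt\le j\le L/2$, with the Jordan-Wigner cut opposite the origin. Then $M_{0j}(t)$ is a combination of four expectations $\langle\Psi|O(t)|\Psi\rangle$, where $O$ is a product of $X_0$ or $Y_0$ with $X_j$ or $Y_j$. Each $O$ is Hermitian and unitary, and conserves number parity. We may thus replace $H_{\rm f}$ by a quadratic fermion Hamiltonian with fixed boundary conditions, whose single-particle propagator is $U_t=e^{2iJt\cos k}$.

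*Action of the order parameter.* For $x\ne0,j$ we have $Oc_xO=s(x)c_x$, where $s=-1$ between $0$ and $j$ and $s=1$ elsewhere. At the two endpoints, $c$ is mapped to $\pm c^\dagger$.

The matrix elements of $U_t$ are Bessel functions. They tend to zero uniformly as $t\to\infty$, and are exponentially small beyond the distance $3Jt$. Let $\hat x$ be the position operator and $e_x$ the unit vector at $x$. For $|x|\le2Jt$ it follows that

$$
O(t)\,c_x^\dagger\,O(t)=c^\dagger\big(-{\rm sgn}(\hat x+2Jt\sin k)\,e_x\big)+o(1)
\tag{9}
$$

in norm, uniformly in $L$ and $j$. We used $U_t^\dagger\hat xU_t=\hat x+2Jt\sin k$ on the infinite line.

Now move the origin to $x$, and let $t\to\infty$ with $x/t\to\xi$. The argument of the sign, divided by $t$, converges to $\xi+2J\sin k$ on finitely supported vectors, and hence in the strong resolvent sense. Zero is not an eigenvalue of the limit, so the sign converges strongly as well [11]. (Such velocity projections are familiar from the scattering theory of the XY chain [12].)

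For $\xi=-2J\cos\delta$ the limit $-{\rm sgn}(\xi+2J\sin k)$ is precisely $u$, and it is strongly continuous in $\xi$. Hence there is an $\eta>0$ such that, for large $t$,

$$
\|O(t)W_xO(t)-W'_x\|\le\tfrac14\quad\text{for all }x\in\Lambda=\{x:|x/t+2J\cos\delta|\le\eta\}.
$$

Let $n=|\Lambda|\ge\eta t$ and define

$$
A=\sum_{x\in\Lambda}W_x,\qquad A'=\sum_{x\in\Lambda}W'_x,\qquad B=O(t)AO(t).
$$

We have shown that

$$
\|B-A'\|\le n/4 .
\tag{10}
$$

*Large deviations in the initial state.* Let $D$ be either $A$ or $-A'$, with density $w=W$ or $w=-W'$. In both cases $\omega(w)\ge7/8$ on $\mathcal G$. By compactness, the right derivative at $a=0$ of the ground-state energy density of $\hat e+aw$ is $\min_{\mathcal G}\omega(w)$.

Cutting all bonds between $\Lambda$ and its complement changes $H_{\rm i}$ in norm by at most $C\sum_r\min(r,n)J_r=o(n)$. Thus, for a small fixed $a>0$ and all large $n$, uniformly in $L$,

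$$
H_{\rm i}-E_0+aD\ge\tfrac34an .
\tag{11}
$$

Consider the tilted vector $\Phi=e^{-\lambda D}\Psi$, and write $\langle\cdot\rangle_\Phi$ for normalized expectations. It satisfies $e^{-\lambda D}H_{\rm i}e^{\lambda D}\Phi=E_0\Phi$. Taking the real part of the expectation gives

$$
\langle H_{\rm i}-E_0\rangle_\Phi=-\big\langle[\cosh(\lambda\,{\rm ad}_D)-1]H_{\rm i}\big\rangle_\Phi\le C\lambda^2n ,
\tag{12}
$$

where ${\rm ad}_D=[D,\cdot\,]$. The last inequality holds for small $\lambda$ by Appendix A.

Equations (11) and (12) imply $\langle D\rangle_\Phi\ge n/2$ for $0\le\lambda\le\lambda_0$, with $\lambda_0>0$ independent of $n$ and $L$. Since $\partial_\lambda\ln\|\Phi\|=-\langle D\rangle_\Phi$, we obtain

$$
\|e^{-\lambda A}\Psi\|\le e^{-\lambda n/2},\qquad\|e^{\lambda A'}\Psi\|\le e^{-\lambda n/2}.
\tag{13}
$$

No spectral gap is needed here.

*The overlap.* Appendix A also shows that $\|e^{\lambda A'}Be^{-\lambda A'}-B\|\le C\lambda n$ for small $\lambda$. We combine this with (10) in the identity

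$$
\partial_\lambda(e^{\lambda B}e^{-\lambda A'})=(e^{\lambda B}e^{-\lambda A'})\;e^{\lambda A'}(B-A')e^{-\lambda A'}.
$$

Gronwall's inequality gives $\|e^{\lambda B}e^{-\lambda A'}\|\le e^{\lambda n/4+C\lambda^2n}$. Finally, $e^{\lambda A}O(t)=O(t)e^{\lambda B}$, so that

$$
|\langle\Psi|O(t)|\Psi\rangle|\le\|e^{-\lambda A}\Psi\|\,\|e^{\lambda B}e^{-\lambda A'}\|\,\|e^{\lambda A'}\Psi\|\le e^{-3\lambda n/4+C\lambda^2n}.
\tag{14}
$$

For a small fixed $\lambda$, this is Eq. (4) with $\Gamma=\lambda\eta/2$.

### C. Two properties of the ground states

To establish (7) we need two facts about $\mathcal G$. Let $\omega\in\mathcal G$ be ergodic, represented by a vector $\Omega$ in its Gelfand-Naimark-Segal (GNS) Hilbert space.

The first fact is that the order parameter fluctuates little. For an interval $I$, put $\ell=\lfloor|I|^{1/2}\rfloor$. Let $T_I$ be the average of $b_y^\dagger b_z$ over the first $\ell$ sites $y$ and the last $\ell$ sites $z$ of $I$. Then

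$$
\|(T_I-n_0)\Omega\|+\|(T_I^\dagger-n_0)\Omega\|\le C|I|^{-\nu},\qquad\nu=\frac{3-\kappa}{8}<\frac14 ,
\tag{15}
$$

with $C$ independent of $\omega$ (Appendix B). The same appendix shows that $n_0$ is continuous on $\mathcal G$, so under (3) it is bounded away from zero.

The second fact concerns wave packets at the Fermi point. Let $\chi_I$ be the indicator of $I$, and set

$$
\varphi_I(x)=i^x\chi_I(x)/\sqrt{|I|},\qquad p_I=2c^\dagger(\varphi_I)c(\varphi_I)-1 .
$$

Particle-hole conjugation sends $p_I$ to $-p_I$. Appendix C shows that it is unbroken in $\mathcal G$, and therefore

$$
\omega(p_I)=0 .
\tag{16}
$$

### D. Proof of the separation property

Let $R$ be a large power of two, and choose

$$
\sigma=R^{-\nu},\qquad\delta=\sigma/R,\qquad I=[1,R],\qquad I'=[2R+1,3R].
$$

Suppose that $\omega\circ\alpha=\omega'$ on $\mathfrak A$ for some $\omega,\omega'\in\mathcal G$. We may take both states to be ergodic. Indeed, $\mathcal G$ and $\mathcal G\circ\alpha$ restrict to closed faces of the set of translation-invariant states on $\mathfrak A$. Their intersection then contains an extreme state. This state and its image under $\alpha$ have ergodic extensions, which lie in $\mathcal G$.

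We now evaluate $\omega(p_Ip_{I'})$ in two ways and reach a contradiction.

*First evaluation.* For a single-particle unitary $v$ with $v-1$ of finite rank, let $\mathcal U(v)$ be its second quantization. In an eigenbasis of $v$ it equals $\prod_m[1+(v_m-1)c_m^\dagger c_m]$. With $\|\cdot\|_1$ the trace norm, this gives

$$
\|\mathcal U(v)-\mathcal U(v')\|\le\|v-v'\|_1,\qquad
\mathcal U(v)=1+\sum_{x,y}(v-1)_{xy}c_x^\dagger c_y+O(\|v-1\|_1^2).
\tag{17}
$$

The Jordan-Wigner string on an interval $F$ is $\Pi_F=\mathcal U(s_F)$, with $s_F=1-2\chi_F$. For $y<z$ we have $b_y^\dagger b_z=c_y^\dagger\Pi_{(y,z)}c_z$. Moreover,

$$
\alpha(\Pi_F)=K_F\Pi_F,\qquad K_F=\mathcal U(v_F),\qquad v_F=us_Fus_F=u(1-2s_FPs_F).
\tag{18}
$$

Let $F$ lie within a distance $d\le3/\delta$ of a site $x_0$. In the Fourier integral for $\chi_FP$, expand $e^{i(k-\pi/2)(x-x_0)}$ in powers. The term of order $m$ has rank one and norm at most $\sqrt{\delta|F|/\pi}\,(\delta d)^m/m!$. This has two consequences. For any interval with $\delta|F|\le1$,

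$$
\|\chi_FP\|_1\le C\sqrt{\delta|F|}.
\tag{19}
$$

For $F=I$ or $I'$, taking $x_0=0$ and $\vartheta=Pe_0/\|Pe_0\|$, we have in trace norm

$$
\chi_FP=\sqrt{\sigma/\pi}\,|\varphi_F\rangle\langle\vartheta|+O(\sigma^{3/2}).
\tag{20}
$$

Each string appearing in $T_I$ differs from $I$ by two intervals of at most $\ell$ sites. By (17)–(19), its operator $K$ differs from $K_I$ by at most $C\sqrt{\delta\ell}$. The endpoint fermions change by only $O(\sqrt\delta)$ under $\alpha$ or under conjugation by $K_I$, because $\|Pe_y\|^2=\delta/\pi$. Therefore

$$
\|\alpha(T_I)-K_IT_I\|\le C\sqrt{\delta\ell}\le C\sigma .
\tag{21}
$$

We apply (21) to $\Omega$ and use (15) for both $\omega$ and $\omega'$. This gives $n_0(\omega')\Omega=n_0(\omega)K_I\Omega+O(\sigma)$. Taking norms shows that the two densities differ by $O(\sigma)$. They are bounded away from zero, so

$$
\|(K_I-1)\Omega\|\le C\sigma .
\tag{22}
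$$

Next we expand $K_I$. Writing $\chi=\chi_I$, direct multiplication gives

$$
v_I=1+4(\chi P-P\chi)-8\chi P\chi-8P\chi Ps_I .
$$

The last two terms have trace norm $8\sigma/\pi$ each. By (17) and (20),

$$
K_I=1+4\sqrt{\sigma/\pi}\;G_I+O(\sigma),\qquad G_I=c^\dagger(\varphi_I)c(\vartheta)-{\rm H.c.}
$$

Equation (22) now implies $\|G_I\Omega\|\le C\sqrt\sigma$.

For orthonormal modes, $G_I^\dagger G_I$ is the squared difference of their occupation numbers. Here $|\langle\varphi_I|\vartheta\rangle|\le\sqrt{\sigma/\pi}$, so orthogonalizing $\vartheta$ costs $O(\sqrt\sigma)$ in norm. Thus the occupations of $\varphi_I$ and $\vartheta$ agree on $\Omega$ up to $O(\sqrt\sigma)$.

The same argument applies to $I'$, with the same $\vartheta$. Hence $\|(p_I-p_{I'})\Omega\|\le C\sqrt\sigma$, which means that

$$
\omega(p_Ip_{I'})\ge1-C\sigma .
\tag{23}
$$

*Second evaluation.* Split an interval $F$ into equal halves $F_1$ and $F_2$. Then

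$$
p_F=\tfrac12(p_{F_1}+p_{F_2})+Q,\qquad Q=c^\dagger(\varphi_{F_1})c(\varphi_{F_2})+{\rm H.c.}
$$

Let $F'$ be an interval disjoint from $F$. The operator $b_y^\dagger b_z$ anticommutes with the fermions strictly between $y$ and $z$, and commutes with those outside $[y,z]$. The two end blocks of $F_1$ carry a part of $\varphi_{F_1}$ of norm $O(|F|^{-1/4})$. Consequently,

$$
\|\{T_{F_1},Qp_{F'}\}\|\le C|F|^{-1/4}.
$$

By (15), the expectation of this anticommutator is $2n_0\,\omega(Qp_{F'})+O(|F|^{-\nu})$. It follows that

$$
|\omega(Qp_{F'})|\le C|F|^{-\nu}.
\tag{24}
$$

These errors are summable under repeated halving. We may therefore replace $p_I$, and then $p_{I'}$, by averages over blocks of a fixed length $R_0=2^m\le R$, with total error $CR_0^{-\nu}$.

Before halving, we shift $I$ and $I'$ independently by $0,\dots,R_0-1$ sites and average over the shifts. This costs $C\sqrt{R_0/R}$ in norm and turns the block averages into translates of

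$$
\bar p_R=\frac1R\sum_{x=0}^{R-1}p_{[x+1,x+R_0]}.
$$

The Cauchy-Schwarz inequality then gives

$$
|\omega(p_Ip_{I'})|\le CR_0^{-\nu}+C\sqrt{R_0/R}+\omega(\bar p_R^{\,2}).
\tag{25}
$$

For fixed $R_0$, Eq. (16) and the mean ergodic theorem show that $\omega(\bar p_R^{\,2})\to0$ for every $\omega\in\mathcal G$. This quantity is continuous in $\omega$ and does not increase when $R$ is doubled. By Dini's theorem, the convergence is uniform on $\mathcal G$.

Choosing first $R_0$ and then $R$ large makes (25) smaller than $1/2$ and (23) larger than $1/2$. This contradiction proves (7), and with it Eqs. (4) and (5).

## III. Discussion

The exponent $(3-\kappa)/2$ of Ref. [6] does not depend on the Luttinger parameter, so that prediction includes the model studied here. Since the exponent is smaller than one, Eq. (5) excludes it as the asymptotic law. Up to the effect of prefactors, a decay $\exp(-\gamma t^{(3-\kappa)/2})$ cannot persist beyond

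$$
t_*\sim(\gamma/\Gamma)^{2/(\kappa-1)}.
$$

This is compatible with a prethermal stretched exponential, which our bound neither proves nor excludes at earlier times.

The proof also suggests why bosonization misses the exponential. For a linearized band, the sign in (9) only distinguishes right movers from left movers. Near the Fermi points this amounts to a global phase rotation combined with a lattice translation, which maps ground states to ground states. Band curvature lets the sign change *within* a branch, and Sect. II D shows that this is incompatible with remaining a ground state. In particular, no scattering between the fermions after the quench is needed.

Section II B uses only translation invariance, number conservation and summability of the two-body couplings in $H_{\rm i}$. It therefore applies to absolute ground states with additional interactions or a chemical potential, whenever (7) holds.

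There is a simple sufficient condition in that setting. Suppose that all states in $\mathcal G$ agree on $\mathfrak A$, and that an ergodic one has $\omega(b_0b_1)\ne0$. Let $\mathcal F(k)$ be the Fourier transform of $\omega(c_0c_r)$. The long-distance correlations of fermion pairs belong to $\mathfrak A$ and determine $\mathcal F$ up to a constant phase. The map $\alpha$ multiplies $\mathcal F$ by $u(k)u(-k)$. Hence (7) holds for any $\delta$ such that the windows $|k\mp\pi/2|<\delta$ carry some, but not all, of $\int|\mathcal F|^2$.

The result has three limitations. First, it is an upper bound: we do not compute $\Gamma$ or prove a matching lower bound. Second, the post-quench Hamiltonian must have $V=0$, so the simulations of Ref. [6] at $V=-1.2$ are not covered. Third, for small $f$ we have verified (3) only for $\kappa$ near 1. Outside the ranges of Appendix D, being in the condensed phase is a hypothesis.

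## IV. Conclusion

We have shown that the BEC of a half-filled hard-core Bose gas with power-law hopping is destroyed at least exponentially fast when the hopping is reduced to nearest neighbors. The statement holds for the exact lattice ground state throughout the condensed phase (3), and unconditionally for pure power-law hopping with $1<\kappa\le2$. The initial hopping exponent may set the shape of an intermediate regime, but it cannot make the late-time decay slower than exponential. The value of the rate and the extension to interacting post-quench dynamics remain open.

## Appendix A: Commutator estimates

We use the standard counting of nested commutators (see, e.g., Ref. [13]). Let $D=\pm A$ or $\pm A'$, a sum of fermion-even terms supported on $d$ consecutive sites each. Every commutator with one of these terms enlarges a support by at most $d$ sites. Hence

$$
\|{\rm ad}_D^mQ\|\le C^mm!\,\|Q\|
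$$

if $Q$ is a single fermion or a boson hopping term.

A hopping term commutes with $D$ unless one of its sites lies within a distance $d$ of $\Lambda$. Since $\sum_rJ_r<\infty$, we obtain $\|{\rm ad}_D^mH_{\rm i}\|\le C^mm!\,n$ for $m\ge1$. Summing the series proves the bound in (12).

Next, ${\rm ad}_D^mc^\dagger(g)=\sum_yg(y)\,{\rm ad}_D^mc_y^\dagger$ is a sum of fermion-odd operators, each supported within a distance $md$ of $y$. Divide the sites into at most $C(m+1)$ classes within which these supports are disjoint. In each class the Hermitian parts of the terms mutually anticommute, as do the anti-Hermitian parts. The norm of such a sum is at most the root of the sum of the squared norms. Therefore $\|{\rm ad}_D^mc^\dagger(g)\|\le C^mm!\,\|g\|_2$, and for small $\lambda$,

$$
\|e^{\lambda D}c^\dagger(g)e^{-\lambda D}-c^\dagger(g)\|\le C|\lambda|\,\|g\|_2 .
$$

The same bound holds for $c(g)$.

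Each $O(t)c_yO(t)$ has the exact form $c(g)+c^\dagger(g')$ with $\|g\|_2^2+\|g'\|_2^2=1$. The operator $B$ is a sum of $n$ copies of a fixed polynomial in such operators and their adjoints. Thus $\|e^{\lambda A'}Be^{-\lambda A'}-B\|\le C|\lambda|n$.

## Appendix B: Infrared bound for every ground state

For $0<f\le1$, the hopping is a positive mixture of exponentials $z^{r-1}$ with $0\le z<1$. The periodized Hamiltonian is then reflection positive and satisfies Gaussian domination [14,15]. At zero temperature this states that, for every real field $h$ on the ring,

$$
H_{\rm i}-E_0\ge\sum_xX_x(\Delta h)_x-\tfrac12\sum_xh_x(\Delta h)_x ,
\tag{B1}
$$

where $\Delta$ is the convolution with symbol $\varepsilon(k)=\sum_{r\ge1}J_r(1-\cos kr)$.

The resulting infrared bound is standard for the ground state of a ring [16]. We need it for every $\omega\in\mathcal G$, and derive it by a weak measurement.

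Restrict $\omega$ to $L$ consecutive sites and close them into a ring. The energy of this state is $E_0+o(L)$. Take a real, finitely supported $g$ with translates $g_x$, and let $A_x=\sum_yg_x(y)X_y$. Measure all these commuting operators with Kraus operators

$$
\prod_x\sqrt{(1+a\eta_xA_x)/2},\qquad\eta_x=\pm1,
$$

where $a$ is small. For each outcome, apply (B1) with $h=a\lambda\sum_x\eta_xg_x$. Then average over the outcomes.

Let $S_X$ be the spectral measure defined by $\omega(X_0X_r)=\int e^{ikr}dS_X$. We write $x_r,y_r,z_r$ for $\omega(X_0X_r),\omega(Y_0Y_r),\omega(Z_0Z_r)$. The measurement raises the energy per site by $(a^2/8)\,\omega([A_0,[H_{\rm i},A_0]])+O(a^4)$, where

$$
\omega([A_0,[H_{\rm i},A_0]])=\int\frac{dk}{2\pi}|\hat g|^2\,\mathcal C(k),\qquad
\mathcal C(k)=4\sum_rJ_r(y_r-z_r\cos kr).
$$

Given the values of the $X$'s, the outcomes $\eta_x$ are independent with means $aA_x$. Taking $L\to\infty$ and then $a\to0$, the order $a^2$ of (B1) yields

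$$
\frac18\int\frac{dk}{2\pi}|\hat g|^2\mathcal C-\lambda\int|\hat g|^2\varepsilon\,dS_X+\frac{\lambda^2}2\int\frac{dk}{2\pi}|\hat g|^2\varepsilon\ge0
$$

for all real $\lambda$. The discriminant must be nonpositive. Since $|\hat g|^2$ can approximate any even, continuous, nonnegative function, we conclude that

$$
dS_X\le\Big[\frac{\sum_rJ_r(y_r-z_r\cos kr)}{\varepsilon(k)}\Big]^{1/2}\frac{dk}{2\pi}\qquad(k\ne0).
\tag{B2}
$$

The same holds with $X$ and $Y$ exchanged.

Because $\varepsilon(k)\ge{\rm const}\,|k|^{\kappa-1}$, the modes $k\ne0$ contribute at most $C\ell^{-(3-\kappa)/2}$ to the mean square of an average of $X$ or $Y$ over $\ell$ sites. For ergodic $\omega$, the atom at $k=0$ is the square of the mean. This proves (15).

It also shows that the limit defining $n_0$ is uniform on $\mathcal G$, so that $n_0$ is continuous. Finally, limit points of the ring ground states lie in $\mathcal G$, and (B2) holds on the rings [16]. Hence $\liminf_Lq_L(0)\ge2\min_{\mathcal G}n_0$.

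## Appendix C: Particle-hole symmetry

We use an infinite-volume Perron-Frobenius argument, related to Matsui's description of ground states by classical measures [17].

For $\omega\in\mathcal G$, let $\mu$ be the joint distribution of the $X_x$. For a finite set $F$, the operator $Y_F=\prod_{x\in F}Y_x$ implements the flip $\tau_F$ of these variables. Put

$$
\mu_F=\mu\circ\tau_F,\qquad a_F(\mu)=\int\sqrt{d\mu\,d\mu_F}.
$$

For any bounded function $\phi$ of the $X$'s, the Cauchy-Schwarz inequality gives

$$
|\omega(\phi Y_F)|\le\int|\phi|\sqrt{d\mu\,d\mu_F}.
$$

Conversely, the wave function $\sqrt\mu$ defines a translation-invariant state with expectations $\int\phi\sqrt{d\mu\,d\mu_F}$. It follows that $\mu$ minimizes

$$
\mathcal E(\mu)=-\tfrac12\sum_rJ_r\big[\mu(X_0X_r)+a_{\{0,r\}}(\mu)\big]
$$

among translation-invariant measures. Since all $J_r>0$, it also follows that $y_r=a_{\{0,r\}}(\mu)$ for every $r$. Using $Z_0Z_r=-X_0X_rY_0Y_r$ and the rotation invariance of $\mathcal G$, we obtain

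$$
|z_r|\le y_r,\qquad|z_r|\le x_r .
\tag{C1}
$$

We next show that $\mu$ and $\mu_F$ are equivalent for $F=\{0,r\}$. Flip every pair $\{x,x+r\}$ independently with probability $\epsilon$. The first term of $\mathcal E$ changes by $O(\epsilon)$. None of the affinities $a_{F'}$ decreases, because affinities are monotone under a common Markov kernel and the noise commutes with the flips.

If $\mu$ and $\mu_F$ have densities $m$ and $m'$ relative to a common measure, the noise on $F$ alone replaces $\sqrt{mm'}$ by

$$
\sqrt{mm'+\epsilon(1-\epsilon)(m-m')^2}.
$$

A singular part would thus lower $\mathcal E$ by an amount of order $\sqrt\epsilon$, which contradicts minimality.

For any pair $F=\{x,y\}$, the density $\rho_{xy}=d\mu_F/d\mu$ is therefore positive. In the GNS space,

$$
\|\rho_{xy}^{-1/4}Y_F\Omega-\rho_{xy}^{1/4}\Omega\|^2=2a_F-2\omega(Y_F)=0,
$$

and so

$$
Y_xY_y\Omega=\rho_{xy}^{1/2}\Omega .
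\tag{C2}
$$

Now let $\omega$ be ergodic, and rotate its phase so that $\omega(Y_0)=0$. This does not affect number-conserving observables. Define complex measures by $\mathfrak m_x(\phi)=\omega(\phi Y_x)$. They are absolutely continuous with respect to both $\mu$ and $\mu_{\{x\}}$. Writing $Y_y=Y_x(Y_xY_y)$ and using (C2), we find

$$
\mathfrak m_y=(\rho_{xy}^{1/2}\circ\tau_{\{x\}})\,\mathfrak m_x .
$$

The phase of $d\mathfrak m_x/d\mu$, taken to be zero where this density vanishes, is thus independent of $x$. It is then translation invariant, and hence constant by ergodicity. The total variation of $\mathfrak m_x$ therefore equals $|\omega(Y_x)|=0$.

By (C2), $Y_F\Omega$ for odd $|F|$ is a function of the $X$'s times $Y_x\Omega$, for any $x\in F$. Consequently $\omega(\phi Y_F)=0$ for all odd $|F|$. This is invariance under $X\to X$, $Y\to-Y$, $Z\to-Z$, which is particle-hole conjugation.

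For $x\ne y$ the conjugation maps $c_x^\dagger c_y$ to $-(-1)^{x-y}c_y^\dagger c_x$, and it maps $c_x^\dagger c_x$ to $1-c_x^\dagger c_x$. Hence $p_I\to-p_I$, which proves (16).

## Appendix D: Existence of the condensate

We apply the sum-rule method of Kennedy, Lieb and Shastry [16]. Define

$$
w_r=\frac{J_r}{\sum_{r'}J_{r'}},\qquad g(k)=\sum_rw_r\cos kr,\qquad
\mathcal I=\int_0^\pi\frac{dk}{\pi}\frac{g_+(k)}{\sqrt{1-g(k)}},
$$

where $g_+=\max(g,0)$. Comparison with a polarized product state gives $E=\sum_rw_r(x_r+y_r)\ge1$ for every $\omega\in\mathcal G$. By (B2) and (C1),

$$
E=\int g\,(dS_X+dS_Y)\le4n_0+2\sqrt E\,\mathcal I .
$$

Hence $4n_0\ge1-2\mathcal I$ whenever $\mathcal I<1/2$, and in that case (3) holds.

Let $g_\kappa$ denote $g$ at $f=1$. For $\kappa=2$ we have $1-g_2=\tfrac32\sin^2\theta$, where $\cos\theta=1-k/\pi$. The integral is elementary:

$$
\mathcal I=\frac{\arccos(1/\sqrt3)+\sqrt2}{2\sqrt6}<0.484 .
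\tag{D1}
$$

To treat $1<\kappa<2$, we show that $(g_\kappa)_+\le(g_2)_+$ for $0<k\le\pi$. The function $g_\kappa(k)$ is the average of

$$
G(\tau)=\frac{(1-z)(\cos k-z)}{1-2z\cos k+z^2},\qquad z=e^{-\tau},
$$

with weight proportional to $\tau^{\kappa-1}d\tau/(e^\tau-1)$ on $\tau>0$.

Put $c=(g_2)_+(k)<1$. Then $G-c$ has the sign of a convex quadratic in $z$ that is nonpositive at $z=1$. As $\tau$ increases, it can therefore change sign only once, from negative to positive. Its average for $\kappa=2$ is nonpositive. Multiplying the weight by the decreasing factor $\tau^{\kappa-2}$ keeps the average nonpositive, so $g_\kappa\le c$.

The integrand of $\mathcal I$ is nondecreasing in $g$. Thus (D1) bounds $\mathcal I$ for $f=1$ and all $1<\kappa\le2$.

Finally, for $0<f\le1$ and $\kappa\le2$ we have $1-g\ge f\,[1-(g_2)_+]$. Also, $g(k)\to0$ for $k\ne0$ as $\kappa\to1$, because $\sum_rJ_r\cos kr$ stays bounded while $\sum_rJ_r$ diverges. Dominated convergence gives $\mathcal I\to0$, which proves (3) for $\kappa$ close enough to 1.

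## References

[1] P. Calabrese and J. Cardy, Phys. Rev. Lett. **96**, 136801 (2006).

[2] P. Calabrese, F. H. L. Essler, and M. Fagotti, Phys. Rev. Lett. **106**, 227203 (2011).

[3] V. Popkov, X. Zhang, F. Göhmann, and A. Klümper, arXiv:2303.14056.

[4] B. Doyon and J. Myers, arXiv:1902.00320; G. Del Vecchio Del Vecchio and B. Doyon, arXiv:2111.08420.

[5] A. M. Lobos, M. Tezuka, and A. M. García-García, Phys. Rev. B **88**, 134506 (2013); M. F. Maghrebi, Z.-X. Gong, and A. V. Gorshkov, arXiv:1510.01325.

[6] M. Tezuka, A. M. García-García, and M. A. Cazalilla, arXiv:1403.1739.

[7] M. A. Cazalilla and M.-C. Chung, arXiv:1603.04252.

[8] S. Sotiriadis and P. Calabrese, arXiv:1403.7431; M. Gluza, C. Krumnow, M. Friesdorf, C. Gogolin, and J. Eisert, Phys. Rev. Lett. **117**, 190602 (2016).

[9] D. C. Mattis, Phys. Rev. Lett. **42**, 1503 (1979). For the proof by reflection positivity, see M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

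[10] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer), Secs. 4.3 and 6.2.

[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press), Theorems VIII.24 and VIII.25.

[12] W. H. Aschbacher and C.-A. Pillet, J. Stat. Phys. **112**, 1153 (2003).

[13] I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.

[14] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[15] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); for a review, see J. E. Björnberg and D. Ueltschi, arXiv:2204.12896.

[16] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[17] T. Matsui, Commun. Math. Phys. **126**, 453 (1990).
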